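# Best-Arm Identification with Optimal Second-Order Sample Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the second-order term of the sample complexity of best-arm identification with fixed confidence. The arms belong to a one-parameter exponential family, or are arbitrary positive distributions on a finite alphabet. We construct a strategy with error probability at most $\delta$ whose expected number of samples is at most $T^*(\mu)\big(\log\frac1\delta+\frac12\log\log\frac1\delta\big)+O(1)$, where $T^*(\mu)$ is the characteristic time of the instance. This holds for almost every instance, and for every Gaussian instance with a unique best arm. Conversely, the set of instances on which any strategy saves $xT^*(\mu)$ further samples has volume $O(e^{-x})$, locally. The coefficient $\frac12$ depends on neither the number of arms nor the alphabet size. We also show that, with three or more arms, sampling deterministically in the optimal proportions loses a term of order $\sqrt{\log(1/\delta)}$.

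## I. Introduction

Selecting the best of $K$ populations from as few observations as possible is a basic task in sequential statistics, with uses in clinical trials, simulation and online experiments. In the fixed-confidence formulation, a learner samples one population, or arm, at a time. It then stops and names the arm with the largest mean, and it may be wrong with probability at most $\delta$. Let $L=\log(1/\delta)$. Building on Chernoff's sequential design of experiments [1], Garivier and Kaufmann [2] proved that the optimal expected number of samples on an instance $\mu$ is $T^*(\mu)L(1+o(1))$, and that their Track-and-Stop strategy attains it. Nonparametric models were treated in [3].

To the best of our knowledge, the term that follows $T^*(\mu)L$ has remained undetermined. The lower bound of [2] is $T^*(\mu)L-O(1)$, while the finite-confidence analyses in [4]–[7] leave remainders of order $\sqrt L$ or larger. There are two obstacles. First, the learner has to defeat $K-1$ challengers, and the evidence against each one fluctuates by about $\sqrt L$. Second, the thresholds known to be valid under adaptive sampling pay separately for each of the two arms being compared [8], [9].

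Second-order results are available in simpler settings. For a one-sided test on a single stream, Pollak and Siegmund [10] and Pollak [11] found that an unknown alternative adds $\frac12\log L$ to the required evidence. Chan and Lai [12] obtained the error prefactors of generalized likelihood ratio tests when there is no choice of experiment. Keener [13] and Lalley and Lorden [14] allowed a choice of experiments but only finitely many parameter values, and showed that control can remove the $\sqrt L$ fluctuations. Best-arm identification has both a choice of experiments and a continuum of parameters.

We prove that its optimal sample complexity is
$$
T^*(\mu)\Big(L+\tfrac12\log L\Big)+O(1),
$$
in the sense made precise in Theorems 3 and 4. Our starting point is an idea of Boroumand and Guillén i Fàbregas [15]. They removed the dimension-dependent prefactor of Hoeffding's test [16] by replacing its relative entropy ball with a tangent hyperplane selected by a training sequence. Each possible hyperplane is a likelihood ratio test, and the sum over the possible selections is a Gaussian sum in which the dimension cancels. Here the hyperplane is selected by the same adaptively collected samples that it tests. We show that all dimensions but one still cancel, and that the last one cannot be removed.

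Section II sets out the model and its geometry. Section III presents the strategy and its performance, and Section IV gives the converse. Section V examines what can be done when the instance is guessed in advance. The longer proofs are collected in the Appendices.

## II. Preliminaries

There are $K\ge2$ arms, whose distributions all belong to one of the following models.

* **Model A.** A nondegenerate one-parameter natural exponential family with an open natural parameter interval. Examples are the Bernoulli, Poisson and exponential distributions, and Gaussian distributions with a common known variance.
* **Model B.** All distributions with full support on a finite set $\mathcal X\subset\mathbb R$, where $|\mathcal X|\ge2$.

Let $\varphi(y)\in\mathbb R^s$ be the sufficient statistic. It is $y$ in Model A, and the vector of indicators of $|\mathcal X|-1$ symbols in Model B. We identify a distribution with its expectation of $\varphi$, which ranges over an open convex set $\mathcal M\subset\mathbb R^s$. The mean reward $m(\cdot)$ is an affine function on $\mathcal M$, and $D(\cdot\|\cdot)$ is the relative entropy. Throughout, $\|\cdot\|$ is the maximum norm, cubes are closed, and $\delta\le1/e$.

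An instance is a point $\mu=(\mu_1,\dots,\mu_K)\in\mathcal M^K$, of dimension $d=Ks$. Define
$$
\Theta_i=\{\mu: m(\mu_i)>m(\mu_j)\text{ for all }j\ne i\},\qquad
\Lambda_{ij}=\{\lambda: m(\lambda_j)\ge m(\lambda_i)\},
$$
and $\Theta=\bigcup_i\Theta_i$.

At time $t$, a possibly randomized strategy chooses an arm $A_t$ from the past and observes an independent draw $Y_t$ from that arm. Let $\mathscr F_t$ be the history, $N_a(t)$ the number of draws from arm $a$, and $\hat\mu_a(t)$ the average of $\varphi$ over those draws. At a stopping time $\tau$ the strategy outputs an arm $\hat\imath$. It is **$\delta$-correct** if $\mathbb P_\mu[\tau<\infty,\hat\imath\ne i]\le\delta$ for all $i$ and all $\mu\in\Theta_i$.

We write $\ell_t(\nu,\lambda)$ for the log-likelihood ratio of instance $\nu$ against instance $\lambda$ after $t$ samples. Whenever $\hat\mu(t)\in\mathcal M^K$,
$$
\ell_t(\nu,\lambda)=\sum_aN_a(t)\big[D(\hat\mu_a(t)\|\lambda_a)-D(\hat\mu_a(t)\|\nu_a)\big].\tag{1}
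$$

The characteristic time of $\mu\in\Theta_i$ is $T^*(\mu)=1/G(\mu)$, where
$$
G(\mu)=\max_w\ \min_{j\ne i}\ \inf_{\lambda\in\Lambda_{ij}}\ \sum_aw_aD(\mu_a\|\lambda_a)
$$
and $w$ ranges over probability vectors. Every $\delta$-correct strategy satisfies [2], [3]
$$
\mathbb E_\mu[\tau]\ge T^*(\mu)\,(L-\log2.4).\tag{2}
$$

The next lemma describes the solution of this optimization. The equations in part (i) go back to [2]. Part (iii) determines the second-order term.

**Lemma 1.** *On each $\Theta_i$ there are real-analytic maps $w(\mu)$, $(q_j(\mu))_{j\ne i}$ and $\lambda^j(\mu)\in\Lambda_{ij}$, $j\ne i$, where $w$ and $q$ are positive probability vectors, with the following properties.*

*(i) For every $j\neq i$ and every $a$, respectively,*
$$
\sum_aw_aD(\mu_a\|\lambda^j_a)=G(\mu),\qquad \sum_{j\ne i}q_jD(\mu_a\|\lambda^j_a)=G(\mu).\tag{3}
$$

*(ii) For every compact $H\subset\Theta_i$ there is $c>0$ such that, for all $\mu\in H$ and $\lambda\in\Lambda_{ij}$,*
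$$
\sum_aw_a(\mu)D(\mu_a\|\lambda_a)\ge G(\mu)+c\min\{1,\|\lambda-\lambda^j(\mu)\|^2\}.\tag{4}
$$

*(iii) The Jacobian of $\lambda^j$ has rank $d-1$ or $d-2$ everywhere. Let $\mathcal R\subset\Theta$ be the set where all $K-1$ Jacobians have rank $d-1$. Then $\mathcal R$ is open and $\mathcal M^K\setminus\mathcal R$ has Lebesgue measure zero. For Gaussian arms, $\mathcal R=\Theta$.*

*Proof:* See Appendix A.

We call $\lambda^j(\mu)$ a **tangent point**, because the weighted relative entropy ball of radius $G(\mu)$ around $\mu$ touches $\Lambda_{ij}$ there. Instances in $\mathcal R$ are called **regular**. Near a regular instance, the instances that share a given tangent point form a curve.

## III. Tangent Stopping Rule

We sample by the direct tracking rule of [2], with a minor change in the forced exploration. After $t$ samples:

* if $\min_aN_a(t)\le\sqrt t$, draw a least sampled arm;
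* otherwise, draw an arm that maximizes $t\,w_a(\hat\mu(t))-N_a(t)$, where $w$ is taken to be uniform outside $\Theta$.

When $\hat\mu(t)\in\Theta_i$, we test it against its own tangent points, using
$$
Z_j(t)=\sum_aN_a(t)\,D\big(\hat\mu_a(t)\,\|\,\lambda^j_a(\hat\mu(t))\big),\qquad Z(t)=\min_{j\ne i}Z_j(t).
$$
Thus $Z_j(t)$ is $\ell_t(\nu,\lambda^j(\nu))$ evaluated at $\nu=\hat\mu(t)$. For fixed $\nu$ and fixed counts, the level sets of this log-likelihood ratio are hyperplanes in $\hat\mu$. The one through $\nu$ is tangent to a relative entropy ball centered at $\lambda^j(\nu)$. This is the construction of [15], with $\hat\mu(t)$ in the role of the training type.

The hyperplane suits the composite hypothesis $\Lambda_{ij}$ when the counts are near the proportions $w(\nu)$. We therefore call a time $t$ **balanced** if
$$
\hat\mu(t)\in\Theta\quad\text{and}\quad\|N(t)-t\,w(\hat\mu(t))\|\le\sqrt t .
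$$
At balanced times, the power in the error prefactor does not depend on the dimension. For a compact $H\subset\Theta$, put $\kappa(H)=1$ if $H\subset\mathcal R$, and $\kappa(H)=2$ otherwise.

**Theorem 1.** *For every compact $H\subset\Theta_i$ there is a constant $C_H\ge1$ such that, for every sampling rule, every $j\ne i$, every $\lambda\in\Lambda_{ij}$ and every $\beta\ge1$,*
$$
\mathbb P_\lambda\big[\text{some balanced }t\text{ has }\hat\mu(t)\in H\text{ and }Z_j(t)\ge\beta\big]\le C_H\,\beta^{\kappa(H)/2}e^{-\beta}.
$$

*Proof:* See Appendix B.

A better prefactor is useful only if the threshold is reached without a delay of order $\sqrt\beta$. The next theorem shows that the expected delay of direct tracking is bounded. Its proof follows the approach of nonlinear renewal theory [17], with an additional argument for the tracking error.

**Theorem 2.** *Let $H\subset\Theta$ be a cube and $H'$ a compact subset of its interior. Under direct tracking, let $\tau_\beta$ be the first balanced time with $\hat\mu(t)\in H$ and $Z(t)\ge\beta$. There is a constant $C$ such that*
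$$
\mathbb E_\mu[\tau_\beta]\le T^*(\mu)\beta+C\qquad\text{for all }\mu\in H',\ \beta\ge1 .
$$

*Proof:* See Appendix C.

We can now define the strategy. Enumerate the cubes with rational vertices contained in $\Theta$ as $H_1,H_2,\dots$. Each lies in a single $\Theta_i$. Choose $b_k\ge0$ with $C_{H_k}(2+b_k)e^{-b_k}\le2^{-k}$, and set
$$
\beta_k=L+\frac{\kappa(H_k)}2\log L+b_k .
$$
The **tangent strategy** samples by direct tracking. It stops at the first balanced time at which $\hat\mu(t)\in H_k$ and $Z(t)\ge\beta_k$ for some $k$, and it outputs the best arm of $\hat\mu(t)$. Since $b_k\to\infty$, only finitely many $k$ matter at each step.

**Theorem 3.** *The tangent strategy is $\delta$-correct. For every compact $H\subset\Theta$ there is a constant $C$, independent of $\delta$, such that*
$$
\mathbb E_\mu[\tau]\le T^*(\mu)\Big(L+\frac{\kappa(H)}2\log L\Big)+C\qquad\text{for all }\mu\in H .
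$$
*In particular, the bound holds with coefficient $\frac12$ at every regular instance, and with coefficient $1$ at every instance in $\Theta$.*

*Proof:* Let the true instance $\lambda$ have best arm $j$. An error is caused by a cube $H_k\subset\Theta_i$ with $i\ne j$, and then $\lambda\in\Lambda_{ij}$. Since $\beta_k\le(2+b_k)L$, Theorem 1 bounds the probability of this event by $2^{-k}\delta$. Summing over $k$ proves correctness.

Next, cover $H$ by finitely many compact sets, each inside the interior of some $H_k$ with $\kappa(H_k)\le\kappa(H)$. This is possible because $\Theta$ and $\mathcal R$ are open. Apply Theorem 2 to each of them with $\beta=\beta_k$. ∎

The constants $b_k$ depend only on the model and on $K$. They come from compactness arguments and are not tuned for moderate $\delta$.

## IV. Optimality of the Second-Order Term

No strategy improves on Theorem 3 by more than a constant, except on a small set of instances. The statement has the form of the converses of Rissanen [18] and of Merhav and Feder [19] in universal compression.

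**Theorem 4.** *For every compact $H\subset\mathcal R$ there is a constant $C$ such that, for every $\delta$, every $\delta$-correct strategy and every $x\ge0$,*
$$
\operatorname{vol}\Big\{\mu\in H:\ \mathbb E_\mu[\tau]\le T^*(\mu)\Big(L+\tfrac12\log L-x\Big)\Big\}\le Ce^{-x}.
$$

*Proof:* See Appendix D.

**Corollary 1.** *(i) For every compact $H\subset\mathcal R$ of positive volume,*
$$
\inf_{\delta\text{-correct}}\ \sup_{\mu\in H}\ \frac{\mathbb E_\mu[\tau]}{T^*(\mu)}=L+\tfrac12\log L+O(1).
$$
*The same holds with the supremum replaced by the average over $H$.*

*(ii) For any sequence of $\delta$-correct strategies with $\delta\to0$, almost every $\mu$ satisfies*
$$
\limsup\Big[\mathbb E_\mu[\tau]-T^*(\mu)\big(L+\tfrac12\log L\big)\Big]>-\infty .
$$

*Proof:* Theorem 3 gives the upper bounds in (i). Integrating Theorem 4 over $x$ gives the lower bound for the average, and hence for the supremum.

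For (ii), fix $x$ and a compact $H\subset\mathcal R$. An instance in $H$ at which the difference tends to $-\infty$ eventually belongs to the set in Theorem 4. By Fatou's lemma, such instances have volume at most $Ce^{-x}$. Let $x\to\infty$ and exhaust $\mathcal R$ by compact sets. ∎

**Example 1.** Take Gaussian arms of unit variance, with one mean exceeding all the others by $\Delta$. The formulas of Appendix A give $T^*=2(1+\sqrt{K-1})^2/\Delta^2$. The expected number of samples of the tangent strategy is therefore at most
$$
\frac{2(1+\sqrt{K-1})^2}{\Delta^2}\Big(L+\tfrac12\log L\Big)+O(1).
$$
For $K=2$ this agrees with the single-stream result of [10], [11], applied to paired differences. Additional arms change $T^*$ but leave the expression in parentheses unchanged.

## V. Identification with a Guessed Instance

The term $\frac12\log L$ is the cost of being efficient on a continuum of instances. A strategy tuned to one instance avoids it there, while remaining $\delta$-correct everywhere. The exceptional set in Theorem 4 therefore cannot be dropped.

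**Theorem 5.** *For every $\mu^\circ\in\Theta$, the infimum of $\mathbb E_{\mu^\circ}[\tau]$ over all $\delta$-correct strategies is $T^*(\mu^\circ)L+O(1)$.*

*Proof:* See Appendix E.

Knowing the optimal proportions in advance does not by itself give this performance. With fixed proportions, the learner must wait for the slowest of several random walks. The same effect occurs in multihypothesis testing [20].

**Theorem 6.** *Let $K\ge3$ and $\mu\in\Theta$. Fix a deterministic sequence of arms with $\sup_t\|N(t)-t\,w(\mu)\|<\infty$. Any $\delta$-correct strategies that sample in this order satisfy*
$$
\liminf_{\delta\to0}\frac{\mathbb E_\mu[\tau]-T^*(\mu)L}{\sqrt L}>0 .
$$

*Proof:* See Appendix F.

For small $\delta$, tracking the estimated proportions is thus strictly better than sampling in the true ones.

In the Appendices, $c$ and $C$ denote positive constants that may change from line to line. They depend only on the model, on $K$ and on the compact sets involved. We regard the draws from each arm as read from an infinite i.i.d. sequence.

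## Appendix A: Proof of Lemma 1

*Projections.* Use the natural parameter as the coordinate of $\lambda\in\mathcal M$ in Model A, and the probabilities in Model B. In these *convex coordinates*, $\lambda\mapsto D(\nu\|\lambda)$ has a positive definite Hessian.

Let $u(\lambda)$ be the natural parameter in Model A and the mean in Model B. In both cases $u$ is affine in the convex coordinates and is an increasing function of the mean. Define
$$
f_a(u)=\min\{D(\mu_a\|\lambda):u(\lambda)=u\}.
$$
In Model B the objective diverges at the boundary of the simplex, so the minimizer is unique and interior. We call it the projection of $\mu_a$ to level $u$. By the implicit function theorem, the projection and $f_a$ are analytic in $(\mu_a,u)$. Partial minimization preserves positive definiteness, so $f_a''>0$. The minimum of $f_a$ is $0$, attained at $u_a=u(\mu_a)$.

Define $\Psi(\lambda,z)=z$ in Model A. In Model B, define
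$$
\Psi(\lambda,z)(y)=\lambda(y)\Big[1+\frac{(z-m(\lambda))(y-m(\lambda))}{\operatorname{Var}_\lambda(Y)}\Big].
$$
For $z$ near $m(\lambda)$, this is an element of $\mathcal M$ with mean $z$. The Lagrange conditions in Model B say that $\mu_a(y)/\lambda(y)$ is affine in $y$. Hence, in both models,
$$
\lambda\text{ is the projection of }\mu_a\text{ to level }u(\lambda)\iff\mu_a=\Psi(\lambda,m(\mu_a)).\tag{5}
$$

*Part (i).* Let $\mu\in\Theta_i$. For $j\ne i$ and $u\in(u_j,u_i)$, put
$$
x_j=-f_i'/f_j'>0,\qquad g_j=f_i+x_jf_j .
$$
Since $f_i'<0<f_j'$, we have $x_j'<0$ and $g_j'=x_j'f_j<0$. Thus $g_j$ decreases from $f_i(u_j)$ to $0$. Let $v_j$ be its inverse. The function
$$
F(y)=\sum_{j\ne i}\frac{f_i(v_j(y))}{f_j(v_j(y))},\qquad 0<y<\min_{j\neq i}f_i(u_j),
$$
has a positive derivative and increases from $0$ to $\infty$. The equation $F(y)=1$ therefore has a unique root, which is analytic in $\mu$.

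Evaluate $v_j$ at this root, and $x_j$ at $v_j$. Set
$$
w_i=\Big(1+\sum_{j\ne i}x_j\Big)^{-1},\qquad w_j=x_jw_i,\qquad q_j=\frac{w_iy}{f_j(v_j)} .
$$
Obtain $\lambda^j$ from $\mu$ by projecting arms $i$ and $j$ to level $v_j$. Then both sums in (3) equal $w_iy$. Computing $\sum_{a,j}w_aq_jD(\mu_a\|\lambda_a^j)$ in the two possible orders gives $\sum_jq_j=1$.

The derivative of the convex function $w_if_i+w_jf_j$ vanishes at $v_j$. So $\lambda^j$ minimizes $\sum_aw_aD(\mu_a\|\lambda_a)$ on the hyperplane $u(\lambda_i)=u(\lambda_j)$. It also minimizes it over $\Lambda_{ij}$, because the segment from $\mu$ to any point of $\Lambda_{ij}$, in convex coordinates, crosses that hyperplane. Hence $G\ge w_iy$.

For any probability vector $w'$, averaging over $j$ with weights $q_j$ gives $\min_j\sum_aw'_aD(\mu_a\|\lambda^j_a)\le w_iy$. Thus $G=w_iy$.

*Part (ii).* At $\lambda^j(\mu)$, the objective has a nonnegative derivative in every direction that points into $\Lambda_{ij}$. Uniformly over $\mu\in H$, its Hessian is bounded below on a neighborhood of fixed radius, and the two coordinate systems are bi-Lipschitz equivalent there. This proves (4) in that neighborhood. By convexity, the objective is nondecreasing along segments from $\lambda^j(\mu)$ into $\Lambda_{ij}$, which proves (4) outside it.

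*Part (iii).* The image of $\lambda^j$ lies in the hyperplane $m(\lambda_i)=m(\lambda_j)$, so the rank is at most $d-1$. By (5), $\mu$ is a smooth function of $(\lambda^j(\mu),m(\mu_i),m(\mu_j))$, so the rank is at least $d-2$.

Take any $\lambda$ for which $m(\lambda_i)=m(\lambda_j)=z$ exceeds all the other means. For small $\epsilon>0$ and $p\in[0,1]$, define $\mu^p\in\Theta_i$ by replacing arms $i$ and $j$ of $\lambda$ with
$$
\Psi(\lambda_i,z+\epsilon p)\quad\text{and}\quad\Psi(\lambda_j,z-\epsilon(1-p)).
$$
The common mean of these two arms in $\lambda^j(\mu^p)$ lies strictly between $z-\epsilon(1-p)$ and $z+\epsilon p$. It is below $z$ at $p=0$ and above $z$ at $p=1$, so it equals $z$ for some $p$. For that $p$, (5) gives $\lambda^j(\mu^p)=\lambda$.

The image of $\lambda^j$ therefore contains a nonempty open subset of the hyperplane. By Sard's theorem, the rank is $d-1$ somewhere. Some minor of order $d-1$ is then a nonzero analytic function on the connected set $\Theta_i$, so its zero set has measure zero. Since $\mathcal M^K\setminus\Theta$ is also null, $\mathcal R$ has full measure. It is open because the rank is lower semicontinuous.

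Finally, consider Gaussian arms, scaled to unit variance, and let $\Delta_k=\mu_i-\mu_k$. The equations above become
$$
x_k=\frac{2y}{\Delta_k^2-2y},\qquad\sum_{k\ne i}x_k^2=1,\qquad v_j=\mu_i-\frac{2y}{\Delta_j}.
$$
The root $y$ is homogeneous of degree two in $(\Delta_k)$ and has positive partial derivatives. Hence the numbers $p_k=\frac{\Delta_k}{2y}\frac{\partial y}{\partial\Delta_k}$ are positive and sum to one. Also $4y\le\Delta_k^2$ for every $k\neq i$, because $x_k\le1$. Therefore
$$
\Big(\frac\partial{\partial\mu_i}+\frac\partial{\partial\mu_j}\Big)v_j=1-\sum_{k\ne i,j}p_k\frac{4y}{\Delta_j\Delta_k}\ge p_j>0 .
$$
The components of $\lambda^j$ other than $i$ and $j$ are the remaining $K-2$ means. So the rank is $K-1$ everywhere. ∎

## Appendix B: Proof of Theorem 1

Write $\kappa=\kappa(H)$, and fix $j$ and $\lambda\in\Lambda_{ij}$.

*Step 1: a tangent point far from $\lambda$ has an extra cost.* Let $t$ be balanced, with $\hat\mu=\hat\mu(t)\in H$. By (3), $|Z_j(t)-tG(\hat\mu)|\le C\sqrt t$. Hence
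$$
ct-C\le Z_j(t)\le Ct.\tag{6}
$$
Put
$$
\rho=\min\{1,\|\lambda-\lambda^j(\hat\mu)\|\},\qquad e_a=D(\hat\mu_a\|\lambda_a)-D(\hat\mu_a\|\lambda_a^j(\hat\mu)).
$$
By (4), $\bar e=\sum_aw_a(\hat\mu)e_a\ge c\rho^2$.

We also have $e_a\ge-C\rho$. For small $\rho$ this follows from smoothness, and otherwise from $D\ge0$. The weights $w_a$ are bounded below on $H$, so $\sum_a|e_a|\le C(\bar e+\rho)$. Balance then gives
$$
\sum_aN_a(t)e_a\ge t\bar e-C\sqrt t\,(\bar e+\rho).
$$
For $t$ above a constant, the right side is at least $ct\rho^2-C$. For smaller $t$, the same lower bound on the left side follows from $e_a\ge-C$. By (1),
$$
\ell_t(\hat\mu,\lambda)\ge Z_j(t)+ct\rho^2-C.\tag{7}
$$

*Step 2: a single hyperplane.* For $n\in\{1,2,4,\dots\}$, let $\mathcal N_n$ be a maximal $n^{-1/2}$-separated subset of $H$. For $\nu\in\mathcal N_n$, let $\sigma_{n,\nu}$ be the first balanced $t\in[n,2n)$ with
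$$
\hat\mu(t)\in H,\qquad\|\hat\mu(t)-\nu\|\le n^{-1/2},\qquad Z_j(t)\ge\beta ,
$$
and $\sigma_{n,\nu}=\infty$ if there is none. The event in the theorem is the union of the events $\{\sigma_{n,\nu}<\infty\}$.

Let $\rho_\nu=\min\{1,\|\lambda-\lambda^j(\nu)\|\}$. At $t=\sigma_{n,\nu}$ we have $\ell_t(\hat\mu,\nu)\le Ct\|\hat\mu-\nu\|^2\le C$. Since $\lambda^j$ is Lipschitz on $H$, we also have $n\rho_\nu^2\le2t\rho^2+C$. From (6) and (7),
$$
\ell_t(\nu,\lambda)=\ell_t(\hat\mu,\lambda)-\ell_t(\hat\mu,\nu)\ge\max\{\beta,c_0n\}+cn\rho_\nu^2-C
$$
for a constant $c_0>0$.

Under $\mathbb P_\lambda$ and any sampling rule, $e^{\ell_t(\nu,\lambda)}$ is a nonnegative martingale of mean one. Therefore
$$
\mathbb P_\lambda[\sigma_{n,\nu}<\infty]\le Ce^{-\max\{\beta,c_0n\}}e^{-cn\rho_\nu^2}.\tag{8}
$$

*Step 3: the sum over hyperplanes.* The Jacobian of $\lambda^j$ has rank at least $d-\kappa$ on $H$. Near each point of $H$, we can thus choose $d-\kappa$ components of $\lambda^j(\nu)$ and $\kappa$ components of $\nu$ that together form a bi-Lipschitz chart. Finitely many charts cover $H$.

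Within one chart, consider the points $\nu\in\mathcal N_n$ with $\|\lambda^j(\nu)-\lambda\|\le rn^{-1/2}$. Their images are $cn^{-1/2}$-separated. They lie in a box with $d-\kappa$ sides of length $2rn^{-1/2}$ and $\kappa$ sides of bounded length. So there are at most $C(1+r)^dn^{\kappa/2}$ of them.

Summing over shells, and treating the points with $\rho_\nu=1$ separately, gives
$$
\sum_{\nu\in\mathcal N_n}e^{-cn\rho_\nu^2}\le Cn^{\kappa/2}\sum_{r\ge0}(2+r)^de^{-cr^2}+Cn^{d/2}e^{-cn}\le Cn^{\kappa/2}.
$$

*Step 4: the sum over epochs.* The probability in the theorem is at most
$$
C\sum_{n\in\{1,2,4,\dots\}}n^{\kappa/2}e^{-\max\{\beta,c_0n\}}.
$$
The terms with $n\le2\beta/c_0$ are bounded by a geometric sum, which is at most $C\beta^{\kappa/2}e^{-\beta}$. In the other terms $e^{-c_0n}\le e^{-\beta}e^{-c_0n/2}$, so together they contribute at most $Ce^{-\beta}$. ∎

## Appendix C: Proof of Theorem 2

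Fix $\mu\in H'$ and abbreviate $w=w(\mu)$, $G=G(\mu)$ and $w_{\min}=\min_aw_a$. All estimates below are uniform over $H'$.

*Step 1: fluctuations.* Define a martingale $V(t)\in\mathbb R^d$ by
$$
V_a(t)=\frac1{w_a}\sum_{r\le t}\mathbb 1\{A_r=a\}(\varphi(Y_r)-\mu_a),
$$
so that $\hat\mu_a(t)-\mu_a=w_aV_a(t)/N_a(t)$. Let $C_0\ge1$ bound the $\ell_1$ norms of the gradients of $G(\cdot)$ and of each $w_a(\cdot)$ on $H$, and put $\epsilon_1=w_{\min}/C_0$. For $\epsilon>0$, define
$$
\begin{aligned}
W_t&=tG+\langle\nabla G(\mu),V(t)\rangle,\\
\chi_t&=1+\max_{r\le t}\|V(r)\|^2/t,\\
B_t&=\max_{r\le t}\big(\|V(t)-V(r)\|-\epsilon_1(t-r)\big),\\
\Gamma_r(\epsilon)&=\sup_{t\ge r}\big(\|V(t)-V(r)\|-\epsilon(t-r)\big).
\end{aligned}
$$

Each coordinate of an increment of $V$ has conditional moment generating function at most $e^{Ch^2}$ for $|h|\le c$. The maximal inequality for the associated exponential supermartingales gives
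$$
\mathbb P_\mu[\Gamma_r(\epsilon)>x\mid\mathscr F_r]\le2d\,e^{-c(\epsilon)x}.\tag{9}
$$
This also holds when $r$ is a finite stopping time. The same inequality with $h$ of order $t^{-1/3}$ gives $\mathbb P_\mu[\chi_t>t^{1/3}]\le Ce^{-ct^{1/3}}$. By (9) and a union bound over $r$, the same bound holds for $B_t$.

Forced exploration ensures $\min_aN_a(t)\ge\sqrt t/2$ for large $t$. Indeed, otherwise every draw after time $t/4$ would be forced, and any $K$ consecutive forced draws raise the minimum count.

Choose $\eta>0$ so that the ball of radius $\eta$ around $\mu$ lies in $H$, and so that $\|w(\cdot)-w\|\le w_{\min}/(4K)$ on it. Chernoff's bound, summed over the possible counts, gives $\mathbb P_\mu[\|\hat\mu(t)-\mu\|>\eta]\le Ce^{-c\sqrt t}$.

Let $\vartheta\ge1$ be the least integer such that all $t\ge\vartheta$ satisfy
$$
\|\hat\mu(t)-\mu\|\le\eta,\qquad\chi_t\le t^{1/3},\qquad B_t\le t^{1/3}.
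$$
The preceding bounds show that $\mathbb E_\mu[\vartheta]\le C$.

*Step 2: tracking.* Let $c_1=w_{\min}/4$, and let $t\ge C_1\vartheta$ for a large constant $C_1$. Suppose that $N_a(t)>tw_a/2$, and let $r<t$ be the last time with $A_{r+1}=a$. Then
$$
r\ge N_a(r)\ge c_1t>\max\{\vartheta,\sqrt t\}.
$$
This draw was therefore not forced. The numbers $rw_b(\hat\mu(r))-N_b(r)$ sum to zero over the arms $b$, so the largest is nonnegative. It follows that
$$
N_a(t)\le1+r\,w_a(\hat\mu(r))\quad\text{for some }r\in[c_1t,t].\tag{10}
$$

Every arm consequently satisfies $N_a(t)\le1+tw_a+tw_{\min}/(4K)$. The counts sum to $t$, so every arm also satisfies
$$
N_a(t)\ge tw_a-K-tw_{\min}/4>tw_a/2 .
$$
Thus (10) holds for all arms.

Now let $t\ge C_1\vartheta/c_1$. The lower bound on the counts applies at every $r\in[c_1t,t]$, and gives
$$
\|\hat\mu(r)-\mu\|\le C\sqrt{\chi_t/t}.\tag{11}
$$
By (10), $N_a(t)\le tw_a+C\sqrt{t\chi_t}$ for all $a$. Hence $\|N(t)-tw\|\le C\sqrt{t\chi_t}$, and
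$$
\big\|t(\hat\mu_a(t)-\mu_a)-V_a(t)\big\|=\|V_a(t)\|\frac{|tw_a-N_a(t)|}{N_a(t)}\le C\chi_t .
$$
For $f=G(\cdot)$ and for $f=w_a(\cdot)$, Taylor's theorem and (11) now give
$$
\big|tf(\hat\mu(t))-tf(\mu)-\langle\nabla f(\mu),V(t)\rangle\big|\le C\chi_t.\tag{12}
$$

Finally, let $t\ge C_1\vartheta/c_1^2$. Apply (12) at $t$ and at the time $r$ of (10), noting that $\chi_r\le\chi_t/c_1$. We obtain
$$
N_a(t)-tw_a(\hat\mu(t))\le C\chi_t-w_a(t-r)+C_0\|V(t)-V(r)\|\le C\chi_t+C_0B_t .
$$
The left sides sum to zero over $a$. Together with (3) and (12), this yields
$$
\|N(t)-tw(\hat\mu(t))\|\le C(\chi_t+B_t),\qquad Z(t)\ge W_t-C(\chi_t+B_t).\tag{13}
$$

In particular, there is an integer constant $C_2\ge3$ such that every $t\ge C_2\vartheta$ is balanced, has $\hat\mu(t)\in H$, and satisfies (13) and
$$
\max_{r\le t}|W_r-rG|\le tG/4,\qquad Z(t)\ge tG/2.\tag{14}
$$

*Step 3: the path near the crossing time.* Let $\sigma=\min\{t:W_t\ge\beta\}$, which is integrable by (14). We claim that for every $\epsilon'>0$ there is a random variable $\zeta\ge0$, with $\mathbb E_\mu[\zeta]\le C(\epsilon')$, such that
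$$
\|V(t)-V(\sigma)\|\le\epsilon'|t-\sigma|+\zeta\qquad\text{for all }t\ge0.\tag{15}
$$
Choose $\epsilon$ with $2\epsilon(1+G)\le\epsilon'$ and $\epsilon C_0\le\min\{1,G\}/2$, and write $\Gamma_r=\Gamma_r(\epsilon)$.

The process $W$ visits any unit interval a bounded number of times in expectation. To see this, let $r_0$ be the time of the first visit. A visit at time $r_0+x$ requires $Gx-C_0(\epsilon x+\Gamma_{r_0})\le1$. Hence $x\le C(1+\Gamma_{r_0})$, and (9) applies.

Put $\zeta_0=\sup_r(\Gamma_r-\epsilon|W_r-\beta|)^+$. Bound the supremum by a sum, and condition the $r$th term on $\mathscr F_r$. By (9) and the bound on visits,
$$
\mathbb E_\mu[\zeta_0]\le C\sum_{r\ge0}\mathbb E_\mu\big[e^{-c|W_r-\beta|}\big]\le C ,
$$
with constants that depend on $\epsilon$ but not on $\beta$.

For $r<\sigma$, write $v=\|V(\sigma)-V(r)\|$. Since $W_r<\beta\le W_\sigma$, we have $|W_r-\beta|\le G(\sigma-r)+C_0v$. Therefore
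$$
v\le\epsilon(\sigma-r)+\zeta_0+\epsilon\big(G(\sigma-r)+C_0v\big),
$$
which gives $v\le\epsilon'(\sigma-r)+2\zeta_0$. Times after $\sigma$ are controlled by $\Gamma_\sigma$. So (15) holds with $\zeta=2\zeta_0+\Gamma_\sigma$.

Taking $t=\sigma-1$ in (15) gives $W_\sigma\le\beta+C(1+\zeta)$. The increments of $V$ have bounded conditional first moments, so optional stopping yields
$$
G\,\mathbb E_\mu[\sigma]=\mathbb E_\mu[W_\sigma]\le\beta+C.\tag{16}
$$

*Step 4: the delay after $\sigma$.* Let $n=\lceil\beta/G\rceil$ and $\chi^*=1+2\max_{r\le2n}\|V(r)\|^2/n$. Doob's inequality gives $\mathbb E_\mu[\chi^*]\le C$.

If $C_2\vartheta>n/2$, then (14) gives $\tau_\beta\le4C_2\vartheta$.

Otherwise, (14) at time $2n$ gives $\tau_\beta\le2n$. At time $n$ it gives $W_r\le3nG/4<\beta$ for all $r\le n/2$, so $\sigma>n/2$. Consider $t=\sigma+x\le2n$ with $x\ge0$. Then $\chi_t\le\chi^*$. If $\epsilon'\le\epsilon_1$, (15) implies
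$$
B_t\le2\zeta+2\epsilon'x,\qquad W_t\ge\beta+Gx-C_0(\epsilon'x+\zeta).
$$
The constant in (13) does not depend on $\epsilon'$. We may therefore fix $\epsilon'$ so small that
$$
Z(\sigma+x)\ge\beta+Gx/2-C(\zeta+\chi^*).
$$

Take $x=\lceil2C(\zeta+\chi^*)/G\rceil$. Either $\sigma+x>2n$, or the stopping condition holds at $\sigma+x$. In all cases,
$$
\tau_\beta\le\sigma+C(\vartheta+\zeta+\chi^*).
$$
Taking expectations and using (16) completes the proof. ∎

## Appendix D: Proof of Theorem 4

By compactness, we may assume that $H$ is a small cube in $\mathcal R\cap\Theta_i$ with the following property. For each $j\neq i$, the tangent point $\lambda^j(\mu)$, viewed as a point of its hyperplane, and one real component of $\mu$ form a smooth chart on a neighborhood of $H$.

The set in the theorem is empty unless $x\le L+\frac12\log L$. By enlarging $C$, we may therefore assume that $L$ is large.

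Let $\mathcal A=\{\tau<\infty,\hat\imath=i\}$. Every $\lambda\in\Lambda_{ij}$ is a limit of instances whose unique best arm is not $i$. Since $\mathbb P_\lambda[\tau\le t,\hat\imath=i]$ is continuous in $\lambda$ for each $t$,
$$
\mathbb P_\lambda[\mathcal A]\le e^{-L}\qquad\text{for all }\lambda\in\textstyle\bigcup_{j\neq i}\Lambda_{ij}.\tag{17}
$$
Fix $\mu\in H$ with $\mathbb E_\mu[\tau]<\infty$. Then $\mathbb P_\mu[\mathcal A]\ge1-e^{-L}$.

*Step 1: every arm is sampled at least a constant times $L$.* Given an arm $a$, form $\lambda'$ from $\mu$ by changing only that arm. Use $\lambda'_a=\mu_i$ if $a\ne i$, and $\lambda'_i=\mu_j$ for some $j\neq i$ if $a=i$. By (17) and a change of measure,
$$
\mathbb P_\mu[\mathcal A,\ \ell_\tau(\mu,\lambda')\le L/2]\le e^{-L/2}.
$$

Only draws from arm $a$ contribute to $\ell_\tau(\mu,\lambda')$. Their log-likelihood ratios have a uniformly bounded exponential moment of some order $h>0$. By Doob's inequality, the probability that one of their first $n$ partial sums exceeds $L/2$ is at most $e^{Cn-hL/2}$.

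Take $n=\lfloor c_2L\rfloor$ with $c_2$ small. Then the event $\mathcal A'=\mathcal A\cap\{\min_aN_a(\tau)\ge n\}$ satisfies $\mathbb P_\mu[\mathcal A']\ge1-Ce^{-cL}$.

*Step 2: a change of measure that also locates $\mu$.* Let $\tilde\mu$ consist of the averages of $\varphi$ over the first $n$ draws from each arm. The variable
$$
U_\mu=1+e^L\sqrt L\;\mathbb 1_{\mathcal A'}\,e^{-L\|\tilde\mu-\mu\|^2}
$$
is $\mathscr F_\tau$-measurable. Since $\mathbb E_\mu\|\tilde\mu-\mu\|^2\le C/n$, Step 1 gives
$$
\mathbb E_\mu[\log U_\mu]\ge L+\tfrac12\log L-C .
$$

Put $J_j(\mu)=\mathbb E_{\lambda^j(\mu)}[U_\mu]$. Jensen's inequality and a change of measure give
$$
\mathbb E_\mu\big[\log U_\mu-\ell_\tau(\mu,\lambda^j(\mu))\big]\le\log J_j(\mu).
$$
By Wald's identity and the second equation in (3),
$$
\sum_{j\ne i}q_j\,\mathbb E_\mu[\ell_\tau(\mu,\lambda^j(\mu))]=G(\mu)\,\mathbb E_\mu[\tau].\tag{18}
$$
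Combining the last three displays,
$$
G(\mu)\,\mathbb E_\mu[\tau]\ge L+\tfrac12\log L-C-\log\max_{j\ne i}J_j(\mu).\tag{19}
$$

*Step 3: integration along the curves.* Fix $j$ and use the chart $(\lambda,v)$, where $\lambda=\lambda^j(\mu)$ and $v$ is a component of $\mu$. Let $\tilde v$ be the same component of $\tilde\mu$.

For fixed $\lambda$, the measure $\mathbb P_\lambda$ does not depend on $v$, and neither do $\mathcal A'$ and $\tilde v$. Since $\|\tilde\mu-\mu\|\ge|\tilde v-v|$, Fubini's theorem and (17) give
$$
\int(J_j-1)\,dv\le e^L\,\mathbb E_\lambda\Big[\mathbb 1_{\mathcal A'}\int_{\mathbb R}\sqrt L\,e^{-L(\tilde v-v)^2}dv\Big]\le\sqrt\pi .
$$
The chart has a bounded image and its inverse has a bounded Jacobian. Hence $\int_HJ_j(\mu)\,d\mu\le C$.

By (19), every $\mu$ in the set of the theorem has $J_j(\mu)\ge e^{x-C}$ for some $j$. Markov's inequality and a union bound over $j$ complete the proof. ∎

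## Appendix E: Proof of Theorem 5

The lower bound is (2). For the upper bound, let $H\subset\Theta_i$ be a cube centered at $\mu^\circ$. Run the tangent strategy with confidence parameter $\delta/2$. In addition, stop and output $i$ at any balanced time with $\hat\mu(t)\in H$ and
$$
Z(t)-t\|\hat\mu(t)-\mu^\circ\|^2\ge\beta,\qquad\beta=L+b .
$$

We bound the error of the added rule as in Appendix B. The epochs with $n>2\beta/c_0$ again contribute at most $Ce^{-\beta}$. By (6), the rule cannot apply when $n<\beta/C$, so only a bounded number of epochs remain.

In each of these, stopping within $n^{-1/2}$ of $\nu\in\mathcal N_n$ requires $Z_j(t)\ge\beta+\frac n2\|\nu-\mu^\circ\|^2-1$. The argument for (8) bounds the probability of this event by $Ce^{-\beta}e^{-n\|\nu-\mu^\circ\|^2/2}$. Since $\mathcal N_n$ is $n^{-1/2}$-separated, the sum over $\nu$ is at most $Ce^{-\beta}$. A sufficiently large constant $b$ therefore makes the combined strategy $\delta$-correct.

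Under $\mu^\circ$, (11) bounds the subtracted term by $C\chi_t$. So the penalized statistic satisfies (13), which is the only property of $Z$ used in the rest of Appendix C. Hence $\mathbb E_{\mu^\circ}[\tau]\le T^*(\mu^\circ)(L+b)+C$. ∎

## Appendix F: Proof of Theorem 6

Let $\mu\in\Theta_i$ and $G=G(\mu)$. Suppose, for a contradiction, that $G\,\mathbb E_\mu[\tau]\le L+o(\sqrt L)$ along a sequence $\delta\to0$. Put $X_j(t)=\ell_t(\mu,\lambda^j(\mu))$.

With $\mathcal A$ as in (17), changes of measure give, for $x\ge0$,
$$
\mathbb P_\mu[\mathcal A,\ X_j(\tau)\le L-x]\le e^{-x},\qquad\mathbb P_\mu[X_j(\tau)\le-x]\le e^{-x}.
$$
Since $L\,\mathbb P_\mu[\mathcal A^c]\le L\delta\le1$, it follows that $\mathbb E_\mu[(L-X_j(\tau))^+]\le3$. All $q_j$ are positive, so (18) implies
$$
\mathbb E_\mu|X_j(\tau)-L|=o(\sqrt L)\qquad\text{for every }j\neq i.\tag{20}
$$

By (3), $\sum_jq_jX_j(t)-Gt$ is a martingale whose increments have bounded variance. Its second moment at $\tau$ is $O(L)$. With (20), this gives $\mathbb E_\mu|G\tau-L|=O(\sqrt L)$. Thus, for $n=\lceil L/G\rceil$, we have $|\tau-n|\le L^{3/4}$ with probability tending to one.

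Choose distinct arms $j,k\ne i$, and let $Q_t=X_j(t)-X_k(t)$. This process has independent increments. Its mean is bounded, by (3) and the assumption on the counts.

Each draw from arm $j$ contributes a positive variance to $Q$, because $\lambda^j_j\ne\mu_j=\lambda^k_j$. By the central limit theorem, $Q_n/\sqrt L$ converges in distribution to a nondegenerate Gaussian variable. Kolmogorov's maximal inequality on the window $|t-n|\le L^{3/4}$ shows that $(Q_\tau-Q_n)/\sqrt L\to0$ in probability.

So $Q_\tau/\sqrt L$ has the same nondegenerate limit. This contradicts (20), which gives $\mathbb E_\mu|Q_\tau|=o(\sqrt L)$. ∎
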